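\documentclass[a4paper,twocolumn,aps,prb,floatfix]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Rigorous bounds on the location of the multicritical point of
Gaussian and $\pm J$ Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove bounds, from the ferromagnetic side, on the position of the
multicritical point of two-dimensional Ising spin glasses. Spins are first
summed out inside small cells, and the resulting system is then compared with
an unfrustrated one. For the honeycomb lattice we obtain: (i)
$p_c\le\frac12+\frac12[(1+\sqrt3)/3]^{1/2}=0.97714\dots$ for binary disorder,
which allows $55\%$ more antiferromagnetic bonds than the Peierls argument
does; and (ii) $J_{0c}\le1.59$ for Gaussian disorder. Both come with explicit
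lower bounds on the magnetization and on the domain-wall free energy of
strips. For the Gaussian square lattice we show that (iii) the mean
domain-wall free energy of square samples exceeds $0.98\,T$ at every size, as
soon as $J_0\ge1.285$. These are proven inequalities, and they remain much
less precise than the numerical estimates.
\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{intro}

Consider Ising spins on a square [SQ], triangular [T] or honeycomb [HC]
lattice, with independent nearest-neighbor couplings $J_{ij}$. In the $\pm J$
model, $J_{ij}=1$ with probability $p$, and $J_{ij}=-1$ otherwise. In the
Gaussian [G] model, $J_{ij}$ has mean $J_0$ and unit variance. We work on the
Nishimori line (NL)~\cite{nish81},
\begin{equation}
e^{-2/T}=\frac{1-p}{p}\quad(\pm J)\ ;\qquad T=\frac1{J_0}\quad({\rm G})\ .
\label{eq:nl}
\end{equation}
There the reduced coupling $K=J_{ij}/T$ has the following property: given
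$|K|$, the odds that $K$ is negative are $e^{-2|K|}$ to one. Angled and square
brackets denote thermal and disorder averages. We put
\begin{equation}
z\equiv[\sech K]=[e^{-K}]=
\begin{cases}2\sqrt{p(1-p)}&(\pm J)\\ e^{-J_0^2/2}&({\rm G})\ .\end{cases}
\label{eq:z}
\end{equation}
Let $m$ be the infinite-volume limit of $[\langle\sigma_0\rangle]$ with plus
boundary conditions. On the NL this limit exists, and does not decrease with
$p$ or $J_0$~\cite{mnc04,kit09}. The multicritical, or Nishimori, point (NP) is
the threshold $p_c$ or $J_{0c}$ above which $m>0$.

De Queiroz~\cite{dq09} estimated this threshold by transfer-matrix scaling of
domain-wall energies, for all three lattices and both distributions. He found,
for instance, $p_c=0.93297(5)$ and $J_{0c}=1.2689(3)$ for HC, and
$J_{0c}=1.0193(3)$ for SQ; for the last case Ref.~\onlinecite{php06} gives
$1.02098(4)$. These values are close to those conjectured from
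duality~\cite{nn02,tsn05,ohz09}. More recent simulations give
$p_c=0.8907788(4)$ for SQ~\cite{wdz25} and $p_c=0.9346(7)$ for
HC~\cite{les26}. All such figures rest on extrapolation in system size, or on
unproved replica arguments.

Much less has been proved. On the paramagnetic side, long-range order is
absent when $[\tanh^2K]$ is below the bond-percolation
threshold~\cite{ab18,pw18}; for HC this gives $p_c\ge0.9039$. On the
ferromagnetic side the standard tool is the Peierls
argument~\cite{hm82,dklp02}, which is still the one used in recent
work~\cite{pei26,ht26}. It requires $z<1/\mu^*$, where $\mu^*$ is the
connective constant of the dual lattice. In coding theory $z$ is called the
Bhattacharyya parameter, and stronger criteria involving it are
known~\cite{hss21,bhat26}. They concern the recovery of an entire
configuration, which is impossible at positive entropy density, so they do not
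decide whether $m>0$.

Here we prove three statements.
\par\smallskip\noindent
(i) For HC with $\pm J$ couplings,
\begin{equation}
p_c\le\frac12+\frac12\sqrt{\frac{1+\sqrt3}{3}}=0.97714\dots\ .
\label{eq:r1}
\end{equation}
(ii) For HC with Gaussian couplings, $J_{0c}\le1.59$.
\par\smallskip\noindent
(iii) For SQ with Gaussian couplings and $J_0\ge1.285$, the mean domain-wall
free energy of an $N\times N$ sample, in units of $T$, is larger than $0.98$
for every $N$.
\par\smallskip
Statement (iii) confines the paramagnetic phase to $J_0<1.285$, if that phase
is identified, as in domain-wall scaling, by a domain-wall energy which
vanishes with increasing size. It does not assert that $m>0$.
Table~\ref{tb} compares these results with other bounds.

\begin{table}
\caption{\label{tb}
Upper bounds on $p_c$ or $J_{0c}$. Column 2 is the condition $z=1/\mu^*$,
with the numerical values $\mu^*\simeq4.151$ (HC spins) and $2.638$ (SQ
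spins). Column 3 is the baseline given by Eq.~(\protect\ref{eq:single}). The
starred entry refers to the domain-wall criterion (iii). Column 5 quotes
the estimates of Ref.~\protect\onlinecite{dq09}.}
\vskip 0.2cm
\begin{ruledtabular}
\begin{tabular}{@{}lcccc}
Type & Peierls & single bonds & this work & estimate\\
HC, $\pm J$ & $0.9853$ & $0.9818$ & $0.97715$ & $0.93297(5)$\\
HC, G & $1.687$ & $1.623$ & $1.59$ & $1.2689(3)$\\
SQ, G & $1.393$ & $1.328$ & $1.285^*$ & $1.0193(3)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Several ingredients are borrowed. That two replicas on the NL reduce to a pure
Ising model is well known (see, e.g., Ref.~\onlinecite{fbav24}), and
Nishimori~\cite{nish26} has constructed a correlated disorder whose NL maps
onto a pure ferromagnet. Inequalities between quenched and uniform
ferromagnets go back at least to Ref.~\onlinecite{berg77}. Self-dual random
ferromagnets were introduced by Fisch~\cite{fisch78}, and studied rigorously
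by Chayes and Shtengel~\cite{cs99}. The step which yields (i) and (ii) is to
show that the comparison with a ferromagnet remains valid \emph{after} a
three-coordinated spin has been summed out.

In Sec.~\ref{sec:comp} we derive the comparison for general cells.
Sec.~\ref{sec:hc} applies it to the HC lattice, and Sec.~\ref{sec:dw} treats
domain walls. Sec.~\ref{conc} discusses the limits of the method.

\section{Comparison with an unfrustrated system}
\label{sec:comp}

We take a finite system and, for the moment, fix all magnitudes $|K_{ij}|$.
The bonds are partitioned into cells $c$. Spins internal to a cell are summed
out, and the others are called terminals. Some terminals may be fixed to $+1$.
The free ones are written $\sigma_i=(-1)^{x_i}$, so that their configurations
$x$ form a group $X$ under addition modulo two.

We assume that each cell is described by a group $G_c$ (a product of copies of
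$Z_2$), a homomorphism $\partial_c:X\to G_c$, and a strictly positive
probability distribution $\mu_c$ on $G_c$. The signs of its bonds enter only
through an element $n_c\in G_c$ with law $\mu_c$, and its Boltzmann weight is
proportional to $\mu_c(n_c+\partial_cx)$. The NL condition is the fact that
the same $\mu_c$ plays both roles.

The simplest cell is a bond $ij$. Then $G_c=Z_2$, $\partial_cx=x_i+x_j$,
$n_c=1$ if the bond is negative, and $\mu_c=(1,a)/(1+a)$ with
$a=e^{-2|K_{ij}|}$.

For $g\in G_c$ define a number $B_c(g)$ and a probability distribution
$T_{c,g}$ by
\begin{eqnarray}
B_c(g)&=&\sum_{n}\sqrt{\mu_c(n)\,\mu_c(n+g)}\ ,\nonumber\\
T_{c,g}(n)&=&\sqrt{\mu_c(n)\,\mu_c(n+g)}\,/\,B_c(g)\ .
\label{eq:BT}
\end{eqnarray}
Thus $B_c(0)=1$ and $T_{c,0}=\mu_c$. We call the cell \emph{admissible} if
every $T_{c,g}$ is a convex combination of translates of $\mu_c$. A single
bond is admissible, because $T_{c,1}$ is uniform; it has
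$B_c(1)=\sech K_{ij}$.

Let $\chi(x)$ be any product of free terminal spins. We shall show that, if
all cells are admissible, the average over signs obeys
\begin{equation}
[\langle\chi\rangle]\ \ge\ \frac1A\sum_{x}\chi(x)\prod_cB_c(\partial_cx)\ ,
\label{eq:comp}
\end{equation}
where $A=\sum_x\prod_cB_c(\partial_cx)$.

Write $n=(n_c)$, $\partial=(\partial_c)$ and $\mu=\prod_c\mu_c$. For any
strictly positive probability distribution $\nu(n)$, put
\begin{eqnarray}
Z^\nu(n)&=&\sum_x\nu(n+\partial x)\ ,\nonumber\\
Z^\nu_\chi(n)&=&\sum_x\chi(x)\,\nu(n+\partial x)\ ,\nonumber\\
Q(\nu)&=&\frac1{|X|}\sum_n\frac{Z^\nu_\chi(n)^2}{Z^\nu(n)}\ .
\label{eq:Q}
\end{eqnarray}
The thermal average is $u\equiv\langle\chi\rangle=Z^\mu_\chi/Z^\mu$. Under the
gauge transformation $n\to n+\partial x$, $Z^\mu$ is unchanged and $u$ is
multiplied by $\chi(x)$. Averaging $\sum_n\mu(n)f(u)$ over these
transformations gives Nishimori's identity: for odd $f$,
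\begin{equation}
[f(u)]=\frac1{|X|}\sum_nZ^\mu(n)\,u\,f(u)=[u\,f(u)]\ .
\label{eq:gauge}
\end{equation}
In particular $[u]=[u^2]=Q(\mu)$.

The functional $Q$ is unchanged when $\nu$ is translated. It is also convex,
since $s^2/r$ is jointly convex for $r>0$. Hence $Q(\nu)\le Q(\mu)$ whenever
$\nu$ is a convex combination of translates of $\mu$.

We apply this to
\begin{equation}
\nu(n)=\frac{\sqrt{\mu(n)}\,R(n)}{A}\ ,\quad
R(n)=\sum_x\sqrt{\mu(n+\partial x)}\ .
\label{eq:nu}
\end{equation}
By Eq.~(\ref{eq:BT}),
\begin{equation}
\nu(n)=\frac1A\sum_x\prod_cB_c(\partial_cx)\,T_{c,\partial_cx}(n_c)\ .
\end{equation}
So $\nu$ is normalized, and by admissibility it is a convex combination of
translates of $\mu$. As $R$ is gauge invariant, $Z^\nu=R^2/A$ and
$Z^\nu_\chi=R\,R_\chi/A$, where
$R_\chi(n)=\sum_x\chi(x)\sqrt{\mu(n+\partial x)}$. The denominator in
Eq.~(\ref{eq:Q}) therefore cancels:
\begin{eqnarray}
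Q(\nu)&=&\frac1{|X|A}\sum_nR_\chi(n)^2\nonumber\\
&=&\frac1{|X|A}\sum_{x,x'}\chi(x+x')\prod_cB_c(\partial_c(x+x'))\ .\qquad
\end{eqnarray}
This is the right-hand side of Eq.~(\ref{eq:comp}), which is thus proved.

We now average over the magnitudes. Lowering one $|K_{ij}|$ amounts to
reversing the sign of that bond with some additional probability. For the
cells used in this paper, this replaces $\mu_c$ by a convex combination of
$\mu_c$ and one of its translates. Consequently $Q(\mu)$ is nondecreasing in
each magnitude. Each $B_c(g)$ is a concave and translation-invariant function
of $\mu_c$, so $B_c(g)$, and with it $A$, is nonincreasing in each magnitude.

For independent magnitudes, Harris' inequality~\cite{har60} states that a
bounded nondecreasing function and a bounded nonincreasing one have nonpositive
covariance. Thus $[Q]\,[A]\ge[QA]$. We bound $QA$ from below by
Eq.~(\ref{eq:comp}), and use the independence of the cells, to get
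\begin{equation}
[\langle\chi\rangle]\ \ge\
\frac{\sum_x\chi(x)\prod_c[B_c(\partial_cx)]}
{\sum_x\prod_c[B_c(\partial_cx)]}\ .
\label{eq:ann}
\end{equation}
The magnitudes need not be identically distributed. Hence
Eq.~(\ref{eq:ann}) also holds for averages conditioned on each $|K_{ij}|$
lying in a prescribed interval.

If every cell is a single bond, the right-hand side of Eq.~(\ref{eq:ann}) is a
correlation of the pure ferromagnet whose reduced coupling $\tilde K$ obeys
$e^{-2\tilde K}=z$. So $m>0$ when
\begin{equation}
z<\sqrt2-1\ \ ({\rm SQ}),\quad \frac1{\sqrt3}\ \ ({\rm T}),\quad
2-\sqrt3\ \ ({\rm HC}).
\label{eq:single}
\end{equation}
This serves only as a baseline. Each of (i)--(iii) applies in a range where
that pure ferromagnet is in its paramagnetic phase.

\section{Honeycomb lattice}
\label{sec:hc}

We take as cells the three-bond stars centered on one sublattice, and sum out
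their central spins. The terminals form a T lattice, with one star in each
up-pointing triangle.

Record the signs of the three bonds of a star as an element of $Z_2^3$. The
sum over the central spin identifies each pattern with its complement, so
$G_c=Z_2^3/\{000,111\}$. Denote its elements by $0,1,2,3$, where $k\ne0$ is
the class in which bond $k$ differs from the other two. Then $n_c$ is the
class of the sign pattern, and $\partial_cx$ is the class of $(x_1,x_2,x_3)$.
Dropping the cell index, and writing $a,b,c$ for the three values of
$e^{-2|K|}$,
\begin{eqnarray}
&&D\mu_0=1+abc\ ,\qquad D\mu_1=a+bc\ ,\nonumber\\
&&D\mu_2=b+ac\ ,\qquad\ \, D\mu_3=c+ab\ ,
\label{eq:mu}
\end{eqnarray}
with $D=(1+a)(1+b)(1+c)$. The two terms in each entry correspond to the two
sign patterns in the class, and equally to the two states of the central spin.
The star thus has the form assumed in Sec.~\ref{sec:comp}.

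We next check that it is admissible for all $a,b,c\in(0,1]$. By symmetry it is
enough to consider $g=1$. The distribution $T_1$ is constant on $\{0,1\}$ and
on $\{2,3\}$. Any such distribution is determined by the ratio of its second
value to its first, which for $T_1$ is
$\lambda=(\mu_2\mu_3/\mu_0\mu_1)^{1/2}$.

The mean of $\mu$ and its translate by $1$ is also of this type, with ratio
\begin{equation}
\rho=\frac{\mu_2+\mu_3}{\mu_0+\mu_1}=\frac{b+c}{1+bc}\le1\ .
\end{equation}
Translating that mean by $2$ gives the ratio $1/\rho$. Convex combinations of
the two produce every ratio between $\rho$ and $1/\rho$. From
Eq.~(\ref{eq:mu}),
\begin{equation}
\lambda^2=\frac{a\,(b+c)^2+bc\,(1-a)^2}{a\,(1+bc)^2+bc\,(1-a)^2}\ .
\label{eq:key}
\end{equation}
This fraction is obtained from $\rho^2$ by adding the same nonnegative number
to numerator and denominator. Hence $\rho\le\lambda\le1$, and the star is
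admissible.

The average $B\equiv[B_c(g)]$ is the same for $g=1,2,3$. On the right-hand
side of Eq.~(\ref{eq:ann}), an up-pointing triangle therefore has weight $1$
if its spins agree, and $B$ otherwise. This is the pure T-lattice ferromagnet
with $e^{-4\tilde K}=B$, which orders for $B<1/3$~\cite{hou50}. In a finite
region with plus boundary conditions its magnetization is at least the
spontaneous one~\cite{gri67}, which is known exactly~\cite{potts52}. Choosing
the sublattices so that the origin is a terminal, we conclude that
\begin{equation}
m\ \ge\ \left(1-\frac{16\,B^3}{(1+3B)(1-B)^3}\right)^{1/8}>0
\quad\text{if }B<\frac13\ .
\label{eq:m}
\end{equation}

For the $\pm J$ distribution, let $w=p(1-p)$. Then $\mu_0=1-3w$ and
$\mu_1=\mu_2=\mu_3=w$, so
\begin{equation}
B=2\sqrt{w(1-3w)}+2w\ .
\end{equation}
This increases with $w$ on $[0,1/4]$. It equals $1/3$ at the smaller root of
$144w^2-48w+1=0$, namely $w=(2-\sqrt3)/12$. Since $(2p-1)^2=1-4w$, statement
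(i) follows.

For the Gaussian distribution, $K$ has mean and variance both equal to
$t\equiv J_0^2$. Writing $B_c(1)=\sum_n\mu(n)\{\mu(n+1)/\mu(n)\}^{1/2}$, we
have
\begin{equation}
B=\left[\sqrt{\cosh Y_-/\cosh Y_+}\,\right],\quad Y_\pm=\pm K_1+K_2+K_3\ .
\end{equation}
Let $E_0$ be the average over independent centered Gaussians $K_i$ of variance
$t$. The actual law has density $e^{Y_+-3t/2}$ relative to $E_0$.
Symmetrizing under reversal of all three $K_i$,
\begin{equation}
B=e^{-3t/2}\,E_0\sqrt{\cosh Y_+\cosh Y_-}\ .
\label{eq:BG}
\end{equation}

To bound this integral in closed form we use
\begin{equation}
\sqrt{\cosh y}\ \le\ \sqrt2\,\cosh(y/2)-\gamma\,e^{-\beta y^2}\ ,
\label{eq:sq}
\end{equation}
with $\gamma=\sqrt2-1$ and $\beta=\sqrt2/8$. To prove it, put
$s=\cosh(y/2)\ge1$. Then $\sqrt2\,s-\sqrt{\cosh y}$ is the reciprocal of
$\sqrt2\,s+\sqrt{2s^2-1}$. The last square root is concave in $s$, so it is at
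most its tangent $1+2(s-1)$. Therefore
\begin{eqnarray}
\sqrt2\,s+\sqrt{2s^2-1}&\le&(1+\sqrt2)\{1+\sqrt2\,(s-1)\}\nonumber\\
&\le&(1+\sqrt2)\,s^{\sqrt2}\le\gamma^{-1}e^{\beta y^2}\ ,\qquad
\end{eqnarray}
by Bernoulli's inequality and $s\le e^{y^2/8}$.

Under $E_0$, the variables $Y_\pm$ have variance $3t$ and covariance $t$.
Moreover, $2\cosh(Y_+/2)\cosh(Y_-/2)=\cosh(K_2+K_3)+\cosh K_1$ and
$Y_+^2+Y_-^2=2K_1^2+2(K_2+K_3)^2$. Inserting Eq.~(\ref{eq:sq}) twice in
Eq.~(\ref{eq:BG}) leaves only Gaussian integrals:
\begin{eqnarray}
e^{3t/2}B&\le&e^t+e^{t/2}+\frac{\gamma^2}{\sqrt{(1+4\beta t)(1+8\beta t)}}
\nonumber\\
&&-\frac{2\sqrt2\,\gamma}{\sqrt{1+6\beta t}}\,
\exp\left(\frac{3t}8-\frac{\beta t^2}{4(1+6\beta t)}\right).\qquad
\end{eqnarray}
At $J_0=1.59$, i.e. $t=2.5281$, the three positive terms are below $12.530$,
$3.540$ and $0.049$, respectively. The subtracted term exceeds $1.459$, and
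$e^{3t/2}>44.35$. Thus $B<14.660/44.35<0.331$, and Eq.~(\ref{eq:m}) gives
statement (ii).

\section{Domain walls}
\label{sec:dw}

Suppose that the two values of $\chi$ label two boundary conditions, with
partition functions $Z_+$ and $Z_-$. The domain-wall free energy, in units of
$T$, is $\Delta F=\ln(Z_+/Z_-)=2\artanh u$. By Eq.~(\ref{eq:gauge}),
$[\Delta F]=[h(u^2)]$, where
\begin{equation}
h(q)=2\sqrt q\,\artanh\sqrt q=2\sum_{k\ge1}\frac{q^k}{2k-1}\ .
\end{equation}
This function is convex and increasing. Since $[u^2]=[u]$, Jensen's inequality
gives
\begin{equation}
[\Delta F]\ \ge\ h([u])\ .
\label{eq:dF}
\end{equation}

Consider first an HC strip of width $L$ and length $M$, periodic across. We
adjoin to $X$ one more binary variable, which reverses the bonds cut by a
longitudinal seam, and let $\chi$ be the corresponding sign. The maps
$\partial_c$ are still homomorphisms, so Eq.~(\ref{eq:ann}) applies. It gives
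$[u]\ge\tanh(\Delta\tilde F/2)$, where $\Delta\tilde F$ is the difference
between antiperiodic and periodic free energies of the pure T-lattice strip
with $e^{-4\tilde K}=B$.

Now $h(\tanh(y/2))/y\to1$ as $y\to\infty$. Dividing Eq.~(\ref{eq:dF}) by $M$
and letting $M\to\infty$, we find that the seam free energies per unit length
satisfy
\begin{equation}
\sigma_L\ \ge\ \tilde\sigma_L
\end{equation}
at every width. For $B<1/3$, $\tilde\sigma_L$ tends to the positive interface
tension of the pure model. The scaled energy $L\sigma_L$ used in
Ref.~\onlinecite{dq09} then grows at least linearly in $L$.

We turn to the Gaussian SQ lattice. By an $N\times N$ sample we mean the sites
$\{0,\dots,N\}\times\{1,\dots,N\}$, with columns $0$ and $N$ merged into two
spins $\sigma_\ell$ and $\sigma_r$, and the other two sides free. It has $N^2$
horizontal and $(N-1)^2$ vertical bonds. We use single-bond cells and
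$\chi=\sigma_\ell\sigma_r$, so that $\Delta F$ is the cost of making the two
ends antiparallel.

Let $\kappa$ be the median of $|K|$. Call a bond weak if $|K|<\kappa$, and
strong otherwise. These labels are independent and equally likely. We keep
them quenched, and apply Eq.~(\ref{eq:ann}) conditionally on them. This
bounds $[u]$ from below by the mean of
$\tilde u=\langle\sigma_\ell\sigma_r\rangle$ in a random ferromagnet. In that
ferromagnet, $e^{-2\tilde K}$ equals the conditional mean of $\sech K$, which
we denote by $z_w$ on weak bonds and $z_s$ on strong ones.

Given $|K|$, the mean of $e^{-K}$ is $\sech K$. Also, $e^{-K}$ times the
density of $K$ is $z$ times the centered Gaussian density of variance $t$.
Hence
\begin{equation}
z_w=2z\,\phi\ ,\quad z_s=2z\,(1-\phi)\ ,\quad
\phi=\erf\frac{\kappa}{\sqrt{2t}}\ .
\end{equation}
The event $|K|<t$ has probability less than $1/2$, so $\kappa>t$ and
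$\phi>\theta\equiv\erf(J_0/\sqrt2)$. If $\theta\ge1/2$, it follows that
\begin{equation}
(1+z_s)(1+z_w)\le1+2z+4z^2\,\theta(1-\theta)\ .
\label{eq:prod}
\end{equation}
For $J_0\ge1.285$ one has $z<0.438$ and $\theta>0.801$. The right-hand side of
Eq.~(\ref{eq:prod}) is then below $1+0.876+0.123<2$, so that
\begin{equation}
z_w<z_s^*\equiv\frac{1-z_s}{1+z_s}\ .
\end{equation}

In a ferromagnet, weakening a coupling cannot increase a
correlation~\cite{gri67}. We may therefore replace $z_w$ by $z_s^*$ and still
have a lower bound. The bond distribution is then invariant under the
Kramers--Wannier map $\zeta\to(1-\zeta)/(1+\zeta)$ of
$\zeta=e^{-2\tilde K}$, as in Ref.~\onlinecite{fisch78}.

The dual of the sample has one spin per face, one above the sample, and one
below it. It is a copy of the original graph, rotated by a right angle. The
low-temperature expansion of
$\tilde Z_-/\tilde Z_+=(1-\tilde u)/(1+\tilde u)$ coincides with the
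high-temperature expansion of the correlation between the two outer dual
spins. Hence $\tilde u$ and $(1-\tilde u)/(1+\tilde u)$ have the same
distribution. For each sample,
\begin{equation}
\tilde u+\frac{1-\tilde u}{1+\tilde u}
=(1+\tilde u)+\frac2{1+\tilde u}-2\ \ge\ 2\sqrt2-2\ .
\end{equation}
Taking averages, $[u]\ge[\tilde u]\ge\sqrt2-1$. By Eq.~(\ref{eq:dF}),
\begin{equation}
[\Delta F]\ \ge\ h(\sqrt2-1)=0.983\dots
\end{equation}
for every $N$, which is statement (iii).

\section{Discussion and Conclusions}
\label{conc}

For the $\pm J$ HC lattice, we have proved that the NL is ferromagnetic for
concentrations of antiferromagnetic bonds up to $2.285\%$. The Peierls
argument reaches $1.47\%$, and the bond-by-bond comparison of
Eq.~(\ref{eq:single}) reaches $1.83\%$. The further gain comes from the order
of two operations. In Sec.~\ref{sec:hc} the central spin of each star is
summed out before the square roots of Eq.~(\ref{eq:BT}) are taken, and
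Eq.~(\ref{eq:key}) shows that this is allowed.

The criterion $B<1/3$ also covers Gaussian disorder, and gives
$J_{0c}\le1.59$. For the Gaussian SQ lattice, the gain comes from keeping part
of the disorder quenched, and using self-duality instead of an exact solution.

These results fall well short of locating the NP. For HC with binary disorder,
our bound and that of Refs.~\onlinecite{ab18,pw18} leave the interval
$0.9039\le p_c\le0.97715$. This is far too wide to test the departures from the
duality conjecture, of at most $0.2\%$, reported in Ref.~\onlinecite{dq09}. We
obtain nothing on critical exponents. For the T lattice, and for SQ with
binary disorder, we do not go beyond Eq.~(\ref{eq:single}).

The argument of Sec.~\ref{sec:hc} does not carry over to the SQ lattice as it
stands, because four-bond stars need not be admissible. Take four equal odds
$a$, and let $g$ reverse two of the bonds. Modulo $g$, a sign pattern is
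described by the parities of the two pairs of bonds. Under $\mu$ these are
independent, with odds $r=2a/(1+a^2)$. Any convex combination $P$ of
translates of $\mu$ thus obeys $P_{11}-r(P_{10}+P_{01})+r^2P_{00}\ge0$. For
$T_g$, this expression is a positive multiple of $-2a^2+O(a^3)$. Treating such
cells would require a weaker condition than admissibility.

\end{document}
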